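# Lifshitz-tail scaling of electron transport in a disordered insulating lattice under an electric field

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nonlinear conductivity of a disordered chain coupled to local fermion reservoirs has been proposed to follow $\sigma\propto\exp[-(E_0/E)^{1/3}]$ through field-assisted variable range hopping (VRH). We determine the weak-field law of this model in every dimension $d$, with matching upper and lower bounds on its exponent. Above a background of second order in the reservoir coupling $\Gamma$, the conductivity is $\Gamma e^{-S}$, where $S$ is the least combined cost of forming a Lifshitz-tail state and filling it from a reservoir. When the Fermi level is at the spectral edge and the temperature is zero, $S\propto E^{-d/(d+2)}[\ln(1/E)]^{2/(d+2)}$, and we obtain the coefficient. The exponent $1/3$ in one dimension is therefore a band-edge effect, and it differs from the hopping prediction in all higher dimensions. The same formula covers the gapped regime and finite temperature. When the Fermi level is a fixed distance inside the spectrum, we prove $\sigma\ge c\Gamma$ as the field and temperature vanish, which excludes an asymptotic VRH law.

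## I. Introduction

Disorder localizes electrons [1], and conduction then requires an environment that moves them between localized states. For phonon-assisted hops, Mott found $\ln\sigma\propto-T^{-1/(d+1)}$ [2]. Shklovskii showed that a strong field takes the place of temperature, giving $\ln\sigma\propto-E^{-1/(d+1)}$ [3]. Later work treated the bottlenecks of one-dimensional hopping [4] and gave rigorous results for the biased Mott walk [5]. All of these theories start from classical hopping rates.

Mozumdar, Fotso and Han [6,7] studied a fully quantum model: an Anderson chain in a uniform field, with a fermion reservoir at every site [8]. From a modified Mott argument and fits to Keldysh calculations, they proposed [6]

$$\sigma(E)\propto\exp[-(E_0/E)^{\nu}],\qquad \nu=1/3, \tag{1}$$

for disorder strength $W$ and gap $\Delta$ in the range $\Delta<W\lesssim2\Delta$. They also identified a low-field plateau proportional to $\Gamma^2$ and stressed the importance of Lifshitz tails. Equation (1) was not derived from the Hamiltonian, and we know of no later derivation.

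The purpose of this work is to obtain the field dependence directly from the Hamiltonian. We find that the current is carried by rare regions of low potential, each filled by a single tunneling event.

The ingredients of this picture have a long history. The rarity of such regions is described by Lifshitz tails [9]. The exponent $d/(d+2)$ is familiar from diffusion among traps [10,11], and the sharp tail for continuous bounded disorder is due to Biskup and König [12]. Averaged tunneling is known to be controlled by favorable configurations [13] and is described by annealed Lyapunov exponents [14]. Our contribution is to prove that these quantities determine the nonequilibrium current, with $1/E$ playing the role of time in the trapping problem.

Section II defines the model and expresses the current through Green's functions. Section III states the results and derives the scaling laws, and Section IV concludes. The proofs are in the Appendices.

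## II. Disordered lattice under DC bias

We set the hopping, charge, lattice constant and $k_B$ to one. The lattice Hamiltonian on $\mathbb Z^d$ is

$$H=-\nabla^2+\Delta+V_x-Ex_1,\qquad (-\nabla^2\psi)(x)=2d\,\psi(x)-\sum_{y\sim x}\psi(y),$$

where the $V_x$ are independent and uniform on $[-W,W]$. Site $x$ is coupled to a wide-band reservoir with self-energy $-i\Gamma$ and occupation $f(\omega+Ex_1)$. Here $f$ is the Fermi function at temperature $T$. For $d=1$ this is the model of Ref. [6] in the bulk limit.

It is convenient to measure energies from the spectral edge:

$$v=V+W\in[0,w],\qquad w=2W,\qquad A=-\nabla^2+v\ge0,\qquad \delta=\Delta-W .$$

Thus $\delta$ is the true gap. The retarded Green's function at frequency $\omega$ is $-G_u$ with $u=\delta-\omega$, where

$$G_u=(A+q-i\Gamma)^{-1},\qquad q(x)=u-Ex_1 .$$

### A. Lattice expression for the conductivity

In the Keldysh lesser function, reservoir $x$ contributes the wave $\psi=G_u|x\rangle$ with weight $2\Gamma f(\delta-q(x))\,du/2\pi$. By the continuity equation, the flux of $\psi$ through a lattice plane is $2\Gamma$ times the weight of $|\psi|^2$ on the side not containing $x$.

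Using $G_u(x,y)=G_u(y,x)$, the disorder-averaged bond current takes the Landauer–Büttiker form [15]

$$J=\frac{2\Gamma^2}{\pi}\int du\sum_{\substack{x_1\le0<y_1\\x_\perp=0}}\langle|G_u(x,y)|^2\rangle\,\big[f(\delta-q(x))-f(\delta-q(y))\big].$$

By ergodicity, $J$ is also the spatial average in a single infinite sample. The conductivity is $\sigma=J/E$.

Define

$$\mathcal T(u)=\sum_{\substack{x_1\le0<y_1\\x_\perp=0}}\langle|G_u(x,y)|^2\rangle,\qquad F(u)=f(\delta-u)-f(\delta-u+E).$$

The bracket in $J$ is at least $F(u)$. Alternatively, translating $x$ to the origin and shifting $u$ shows that a displacement $y$ is counted $y_1$ times, with a bracket at most $f(\delta-u)$. Since $y_1\le y_1^2$, these observations give

$$\frac{2\Gamma^2}{\pi}\int F(u)\,\mathcal T(u)\,du\;\le\;J\;\le\;\frac{2\Gamma^2}{\pi}\int f(\delta-u)\,\big\langle\|x_1G_u|0\rangle\|^2\big\rangle\,du. \tag{2}$$

## III. Results

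### A. Tunneling and trapping in the disordered lattice

Two quantities enter the result. The first describes tunneling at an energy $s\ge0$ below the spectrum. Let $A_K$ be the restriction of $A$ to the slab $1\le x_1\le K$, and let $e_1$ be the unit vector along the field. Define

$$Q_K(s)=\Big\langle\sum_{x_1=K}\big[(A_K+s)^{-1}(e_1,x)\big]^2\Big\rangle,\qquad \beta(s)=-\lim_{K\to\infty}\frac{\ln Q_K(s)}{K}. \tag{3}$$

Appendix A shows that $\beta$ exists and is continuous, nondecreasing and strictly positive, even at $s=0$. It depends only on $d$ and $W$. In one dimension, $Q_K=\langle\det(A_K+s)^{-2}\rangle$. We set $\beta(s)=\beta(0)$ for $s<0$.

The second quantity is the Lifshitz cost of a state at energy $\varepsilon$ above the edge:

$$\Phi(\varepsilon)=C_d\,\varepsilon^{-d/2}\ln(1/\varepsilon),\qquad C_d=\omega_d\lambda_d^{d/2}. \tag{4}$$

Here $\omega_d$ and $\lambda_d$ are the volume and the lowest Dirichlet eigenvalue of the unit ball. In particular, $C_1=\pi$.

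To reach such a state, an electron must gain the energy $\delta+\varepsilon$. Thermal excitation costs $1/T$ per unit energy. Tunneling along the field under a barrier of height $s$ costs $\beta(s)/E$ per unit energy. This suggests the action

$$S=\min_{\delta_-\le\varepsilon\le1}\Big\{\Phi(\varepsilon)+\int_{-\varepsilon}^{\delta}h(s)\,ds\Big\},\qquad h(s)=\min\Big\{\frac{\beta(s)}E,\frac1T\Big\}, \tag{5}$$

where $\delta_-=\max(0,-\delta)$.

### B. Nonlinear conductivity

Our main result is that Eq. (5) is asymptotically exact.

**Theorem 1.** *Fix $d\ge1$, $W>0$, $\delta_{\max}>0$ and $0<a\le1$. There are constants $c,C>0$ with the following property. For every $\eta>0$ and all sufficiently small $E$,*

$$\max\big\{c\Gamma^2,\ \Gamma e^{-(1+\eta)S}\big\}\;\le\;\sigma\;\le\;\Gamma^2E^{-C}+\Gamma e^{-(1-\eta)S}, \tag{6}$$

*uniformly for $0<\Gamma\le1$, $\ 0\le T\le E^a$ and $-E^a\le\delta\le\delta_{\max}$.*

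The $\Gamma^2$ terms correspond to the plateau found in Refs. [6,7]. In this parameter range, $S$ grows at least as a power of $1/E$. Hence

$$\ln(\sigma/\Gamma)=-(1+o(1))\,S\qquad\text{whenever }\Gamma\le e^{-S}. \tag{7}$$

The second theorem concerns a Fermi level at a fixed energy inside the spectrum.

**Theorem 2.** *Fix $d\ge1$ and $W>\Delta>0$. There is $c>0$ such that $\sigma\ge c\Gamma$ for all $0<\Gamma\le1$ and all sufficiently small $E>0$ and $T\ge0$.*

Thus $\sigma/\Gamma$ does not vanish as $E,T\to0$, even if $\Gamma\to0$ is taken first to remove the $\Gamma^2$ plateau. At fixed $W$ in the range $\Delta<W\lesssim2\Delta$, neither Eq. (1) nor Mott's law is an asymptotic law of this model.

### C. Electric-field scaling law

We now evaluate $S$. For $s\le0$ we have $h(s)=1/\tau$, where

$$\tau=\max\{T,\ E/\beta(0)\}.$$

Let $\varepsilon_\tau$ minimize the convex function $\Phi(\varepsilon)+\varepsilon/\tau$, and call the minimum $S_c$. The condition $-\Phi'(\varepsilon_\tau)=1/\tau$ gives, as $\tau\to0$,

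$$\varepsilon_\tau\simeq\Big[\frac{d\,C_d}{d+2}\,\tau\ln\frac1\tau\Big]^{2/(d+2)},\qquad S_c\simeq\frac{d+2}{d}\,\frac{\varepsilon_\tau}{\tau}. \tag{8}$$

Equation (5) then becomes

$$S=\begin{cases}S_c+\int_0^\delta h(s)\,ds,&\delta\ge0,\\[2pt] S_c-|\delta|/\tau,&-\varepsilon_\tau\le\delta\le0,\\[2pt] \Phi(|\delta|),&\delta\le-\varepsilon_\tau .\end{cases} \tag{9}$$

The following consequences hold in the regime of Eq. (7).

**Fermi level at the edge.** For $W=\Delta$ and $T=0$,

$$\ln\frac{\sigma}{\Gamma}\simeq-\frac{d+2}{d}\Big[\frac{d\,C_d}{d+2}\ln\frac1E\Big]^{\frac2{d+2}}\Big[\frac{\beta(0)}{E}\Big]^{\frac d{d+2}}. \tag{10}$$

In one dimension this reads

$$\boxed{\ \sigma=\Gamma\exp\Big\{-(1+o(1))\Big[\frac{E_0}{E}\ln^2\frac1E\Big]^{1/3}\Big\},\qquad E_0=3\pi^2\beta(0).\ } \tag{11}$$

Equation (11) establishes the power $1/3$ of Ref. [6] and supplies a missing logarithm and the coefficient. The mechanism, however, is different from VRH.

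To see the difference, extend the argument of Ref. [6] to $d$ dimensions. It minimizes $2x/\xi+\epsilon/(Ex)$, with localization length $\xi$ and level spacing $\epsilon\propto x^{-d}$, and gives $\nu=1/(d+2)$. The actual exponent $d/(d+2)$ agrees with this only for $d=1$. In two dimensions it is $1/2$ instead of $1/4$, and in three dimensions it is $3/5$ instead of $1/5$.

**Fermi level in the tail.** For $W$ slightly above $\Delta$, Eq. (10) persists while $|\delta|\ll\varepsilon_\tau$. As the field is lowered, $S$ saturates at $\Phi(|\delta|)$ once $\varepsilon_\tau$ reaches $|\delta|$. The stretched exponential is therefore an intermediate-field law on this side of the edge.

**Fermi level in the gap.** For fixed $\delta>0$ and $T=0$,

$$\ln\frac\sigma\Gamma\simeq-\frac1E\int_0^{\Delta-W}\beta(s)\,ds,$$

so $\nu=1$. As $W\to0$, $\beta(s)\to2\operatorname{arccosh}(1+s/2)$. For a small gap, the exponent then reduces to the clean-limit value $4\Delta^{3/2}/3E$ of Ref. [6].

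**Temperature dependence.** For $\delta\le0$, field and temperature enter $S$ only through $\tau$. An effective temperature proportional to the field goes back to Refs. [3,16]. At the edge, the leading exponent becomes field dependent at

$$E_{\rm th}=\beta(0)\,T,$$

consistent with the rising threshold reported in Ref. [6]. Below this field, the one-dimensional exponent is $[3\pi^2T^{-1}\ln^2(1/T)]^{1/3}$, in place of Mott's $T^{-1/2}$.

For fixed $\delta>0$, transport is activated when $E\le\beta(0)T$ and proceeds by pure tunneling when $E\ge\beta(\delta)T$. Between these fields the two processes share the barrier, as in thermionic field emission [17].

## IV. Conclusion

We determined the leading exponent of the weak-field conductivity of a disordered lattice with local fermion reservoirs, in every dimension. At zero temperature and above the $\Gamma^2$ background, the field exponent is $1$ for $W<\Delta$. It is $d/(d+2)$, with a logarithmic factor, at $W=\Delta$. For $W>\Delta$ the conductivity has a floor of order $\Gamma$.

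These results have three limits of scope. They are asymptotic, and we do not claim quantitative accuracy at the fields simulated in Ref. [6]. For fixed $W>\Delta$ we proved only a lower bound. Finally, the reservoirs exchange particles at fixed chemical potentials, so rare traps conduct in parallel, and our conclusions do not apply to particle-conserving phonon baths.

A calculation in two dimensions near $W=\Delta$ would offer a direct test, since the tail and hopping exponents differ there by a factor of two.

## Appendix A: Green's function estimates

Constants $c,C$ may change from line to line. The symbol $\mathcal P$ denotes a factor bounded by a fixed power of $1/E$. All $o(1)$ terms are uniform over the parameters of Theorem 1.

In that range,

$$cE^{-a/4}\le S\le C/E .$$

For the upper bound, take $\varepsilon=1$ in Eq. (5). For the lower bound, either $\varepsilon\le2E^{a/2}$ and $\Phi(\varepsilon)\ge cE^{-a/4}$, or the integral is at least $(\delta+\varepsilon)/\tau\ge cE^{-a/2}$. Consequently $\mathcal P=e^{o(S)}$.

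We say that a set $\Lambda$ has *margin* $m>0$ if the restriction of $A+q$ to $\Lambda$ is at least $m$. Its inverse $g_\Lambda$ then satisfies $\|g_\Lambda\|\le1/m$ and

$$g_\Lambda(x,y)=\sum_{\text{paths }x\to y\text{ in }\Lambda}\ \prod_{\text{visits }z}\frac1{2d+v_z+q(z)}. \tag{A1}$$

Hence $g_\Lambda$ is nonnegative, increases with $\Lambda$ and decreases with the potential. It also dominates the modulus of the corresponding Green's function at $\Gamma>0$. The *exit weight* from $x$ to a site $p\notin\Lambda$ is $\sum_{p'\sim p}g_\Lambda(x,p')$.

We use three standard estimates.

1. *Combes–Thomas bound* [18]. For margin $m\le1$, $\ g_\Lambda(x,y)\le(2/m)e^{-c\sqrt m|x-y|}$.
2. *IMS localization.* The lowest eigenvalue on $\Lambda$ is at least the minimum of the lowest eigenvalues on $B\cap\Lambda$, over cubes $B$ of side $r$, minus $C_0r^{-2}$. This follows by inserting a smooth partition of unity on scale $r$.
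3. *Fractional moment bound* [19]. For $\Gamma>0$, the average of $|G(p,p')|^{1/2}$ over $v_p$ and $v_{p'}$ is at most a constant depending only on $w$. This holds for any values of the other site energies, and also if sites are deleted.

**Lemma 1.** *The limit in Eq. (3) exists and is positive, continuous and nondecreasing. For $s\ge0$, $Q_K(s)\le e^{-K\beta(s)}$. For $s=-\theta/(K+1)^2$ with $0\le\theta\le1$,*

$$Q_K(s)\le e^{-(1-\theta)K\beta(0)}(K+1)^{4\theta}. \tag{A2}$$

*Proof.* Concatenate paths in adjacent slabs and keep only the diagonal terms of the square. This gives $Q_{K+K'}\ge Q_KQ_{K'}$, so $\beta=\inf_K(-K^{-1}\ln Q_K)$. A straight path shows that $\beta$ is finite.

By Eq. (A1), the total exit weight through the right face is a random-walk average of $\prod 2d/(2d+v+s)$. It is therefore at most one. Each crossing visits at least $K$ distinct sites, so $Q_K\le\langle2d/(2d+v)\rangle^K$ and $\beta>0$.

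The heat kernel is nonnegative, so $Q_K$ is the Laplace transform of a positive measure. It is therefore decreasing and log-convex. As an infimum of continuous, increasing, concave functions, $\beta$ is continuous on $[0,\infty)$.

Finally, $A_K\ge4/(K+1)^2$ gives $Q_K(-(K+1)^{-2})\le(K+1)^4$. Log-convexity then yields Eq. (A2). ∎

Each term of Eq. (A1) is also log-convex in $v$. Monotonicity and Jensen's inequality thus give, for $s\ge0$,

$$2\operatorname{arccosh}(1+s/2)\le\beta(s)\le2\operatorname{arccosh}\big(1+(s+W)/2\big).$$

The next lemma is a finite-volume form of the Lifshitz asymptotics of Ref. [12]. We include a short proof for uniform disorder. Write $\lambda(B)$ for the lowest eigenvalue of $A$ on $B$.

**Lemma 2.** *As $\varepsilon\to0$, uniformly over cubes $B$,*

$$\operatorname{Prob}[\lambda(B)\le\varepsilon]\le|B|\,e^{-(1-o(1))\Phi(\varepsilon)} .$$

*Proof.* Fix $\kappa$ large and $\eta$ small. By IMS localization, some cube of side $\ell=\lceil\kappa\varepsilon^{-1/2}\rceil$ meeting $B$ has an eigenvalue at most $\varepsilon'=\varepsilon(1+C_0/\kappa^2)$. Call a site *low* if $v\le\varepsilon^{1-\eta}$. We claim that, for small $\varepsilon$, such a cube has at least

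$$n_0=(1-\eta)\,C_d\,\varepsilon'^{-d/2}$$

low sites.

Suppose this fails along a sequence $\varepsilon\to0$. Rescale the normalized ground states by the length $\varepsilon^{-1/2}$. Their kinetic energies are bounded, so a subsequence converges in $L^2$ to a normalized $\varphi\in H^1_0$ with $\|\nabla\varphi\|^2\le1+C_0/\kappa^2$.

The weight on sites that are not low is at most $\varepsilon'/\varepsilon^{1-\eta}\to0$. Hence the set $\{\varphi\ne0\}$ has volume at most $(1-\eta)C_d(1+C_0/\kappa^2)^{-d/2}$. This contradicts the Faber–Krahn inequality and proves the claim.

The probability is therefore at most $|B|\,\ell^d\,2^{\ell^d}(\varepsilon^{1-\eta}/w)^{n_0}$. Let $\varepsilon\to0$, and then $\kappa\to\infty$ and $\eta\to0$. ∎

## Appendix B: Upper bound on the conductivity

### 1. Reduction to an exit weight

Divide the $u$ axis into windows $I=[u_0,u_0+E]$, and set

$$Y=\Gamma\int_I\|x_1G_u|0\rangle\|^2\,du .$$

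By Eq. (2),

$$J\le\frac{2\Gamma}{\pi}\sum_If(\delta-u_0-E)\,\langle Y\rangle. \tag{B1}$$

For every site $y$ we have the identities

$$\Gamma\int\|G_u|y\rangle\|^2du=\pi,\qquad Ex_1G_u|y\rangle=(A+u-i\Gamma)G_u|y\rangle-|y\rangle .$$

They imply

$$\Gamma\int_I\|x_1G_u|y\rangle\|^2du\le C(1+u_0^2)E^{-2}. \tag{B2}$$

Suppose $\Lambda\ni0$ has a positive margin at $u_0$. The resolvent identity gives

$$G_u|0\rangle=G^\Lambda_u|0\rangle+\sum_{p\notin\Lambda}b_p(u)\,G_u|p\rangle,$$

where $G_u^\Lambda$ is the Green's function restricted to $\Lambda$. For $u\in I$, $|b_p(u)|$ is at most the exit weight from $0$ to $p$ at $u_0$. Let $Z$ be the sum of these exit weights. Minkowski's inequality and Eq. (B2) give

$$Y\le2\Gamma\,\|x_1g_\Lambda|0\rangle\|^2+C(1+u_0^2)E^{-2}Z^2. \tag{B3}$$

This bound is deterministic, so $\Lambda$ may depend on the disorder. By Eq. (B2), it also holds for $\Lambda=\emptyset$ with $Z=1$.

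### 2. Outer windows

Put $\bar\varepsilon=\delta_-+\tau S_c$, which vanishes as a power of $E$. By Eq. (9), $\int_{-\bar\varepsilon}^\delta h\ge S$.

For $u_0\le-\bar\varepsilon-E$, take $\Lambda=\emptyset$. The Fermi factor is at most $e^{-S}e^{u_0+E+\bar\varepsilon}$, so these windows contribute at most $\mathcal P\Gamma e^{-S}$ to $J$.

Choose a constant $U\ge8d$ with $S\le U/2E$. For $u_0\ge U$, take $\Lambda=\{x_1<u_0/2E\}$. Each step in Eq. (A1) then has total weight at most $1/3$. It follows that $Z\le2e^{-u_0/2E}$ and $\|x_1g_\Lambda|0\rangle\|\le C/u_0$. These windows contribute at most $\mathcal P(\Gamma^2+\Gamma e^{-S})$.

### 3. The first trap

Only $O(1/E)$ windows remain. Fix one, and set

$$N=\lceil E^{-3}\rceil,\qquad r=\lceil S/\sqrt{\ln S}\,\rceil,\qquad \bar n=\lceil(u_0+\bar\varepsilon)/E\rceil .$$

Consider a cube $B$ of side $r$ that meets $\{|x|_\infty\le N\}$ and has leftmost layer $x_1=k$. On it, $q\ge-\varepsilon_k$, where $\varepsilon_k=E(k+r)-u_0$. Call $B$ a *trap* if

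$$\lambda(B)\le\varepsilon_k+(C_0+1)r^{-2}.$$

Let $n$ be the minimum of $\bar n$ and the values of $k$ for all traps, replaced by $0$ if this minimum is negative. For $n=0$, take $\Lambda=\emptyset$. Otherwise take

$$\Lambda=\{x_1<n,\ |x|_\infty\le N\}.$$

No cube meeting $\Lambda$ is a trap, so IMS localization gives the margin $r^{-2}$. The first term in Eq. (B3) is then at most $\mathcal P\Gamma$. By the Combes–Thomas bound, exits through faces other than $x_1=n$ have weight at most $e^{-cE^{-2}}$.

To estimate the remaining exits, let $K=\lceil\ln^2(1/E)\rceil$. Mark the planes $x_1=j(K+1)$ for $0\le j\le j_*=\lfloor(n-1)/(K+1)\rfloor$. For each $j\ge1$, cut a path at its first visit to plane $j$ and at its last preceding visit to plane $j-1$. Equation (A1) gives, for $y_1=n-1$,

$$g_\Lambda(0,y)\le(g_\Lambda B_1g_\Lambda\cdots B_{j_*}g_\Lambda)(0,y)\le r^{2(j_*+1)}\prod_j\|B_j\|_{\rm HS}.$$

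Here $B_j$ is the face-to-face Green's function of the $j$th slab, with endpoints in the box and with $q$ lowered to the constant $s_j=u_0-Ej(K+1)$. We have $s_j\ge-\bar\varepsilon-E$ and $(\bar\varepsilon+E)K^2\to0$. Lemma 1 therefore gives

$$\langle\|B_j\|_{\rm HS}^2\rangle\le\mathcal P\,e^{-(1-o(1))K\beta(s_j)}.$$

For a given value of $n$, the $B_j$ are independent of one another and of the potential in $x_1\ge n$. The accumulated powers of $\mathcal P$ amount to $e^{o(n)+O(K)}$.

If $0<n<\bar n$, there is a trap with leftmost layer $n$. If $0=n<\bar n$, there is a trap with $k\le0$. Lemma 2 applies in both cases, because $\bar\varepsilon+Er\to0$.

Apart from the negligible side exits, each value of $n$ thus contributes at most $\exp[-(1-o(1))X_n+o(S)]$ to $f(\delta-u_0-E)\langle Z^2\rangle$, where

$$X_n=\frac{(\delta-u_0-E)_+}{T}+\frac1E\int_{u_0-En}^{u_0}\beta(s)\,ds+\mathbf 1_{n<\bar n}\,\Phi\big(\varepsilon_n+(C_0+1)r^{-2}\big).$$

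We set $\Phi=\infty$ at nonpositive arguments.

### 4. Optimization

Whenever $u_0-En\le\delta$, the first two terms of $X_n$ are at least $\int_{u_0-En}^\delta h-C$. For $n=\bar n$, this is at least $S-C$.

For $n<\bar n$, define $\varepsilon_S$ by $\Phi(\varepsilon_S)=S$. Equation (9) gives $\varepsilon_S\ge\delta_-$. Also $\varepsilon_S$ is of order $(\ln S/S)^{2/d}$, so $r^{-2}=o(\varepsilon_S)$. There are two cases.

- If $\varepsilon_n\le\varepsilon_S$, the last term alone is at least $(1-o(1))S$.
- If $\varepsilon_n>\varepsilon_S$, then $X_n\ge(1-o(1))\Phi(\varepsilon_n)+\int_{-\varepsilon_n}^\delta h-Cr$. This is at least $(1-o(1))S$ by Eq. (5), since $r=o(S)$.

Summing over $n$ and the windows in Eq. (B1) proves the upper bound in Eq. (6). ∎

## Appendix C: Lower bounds on the conductivity

### 1. Dissipative background

Let $u$ lie in a bounded interval. The equation for $G_u|0\rangle$ at the origin forces $|G_u(0,x)|\ge c$ for $x=0$ or for some $x\sim0$.

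If $x=e_1$, this matrix element crosses the plane defining $\mathcal T$. Otherwise $x_1\le0$. The equation for $G_u|x\rangle$ at the site $e_1$ then forces $|G_u(y,x)|\ge c$, where $y$ is $e_1$ or one of its neighbors with $y_1\ge1$.

Only finitely many pairs are involved, so $\mathcal T(u)\ge c$. The function $F$ has total integral $E$ and is concentrated within $O(E+T)$ of $\delta$. Equation (2) therefore gives

$$\sigma\ge c\Gamma^2. \tag{C1}$$

### 2. Transmission through a resonance

A term of order $\Gamma$ requires a resonance. We produce one by varying a single site energy, in the spirit of lower bounds on the density of states [20].

For a site $y$ with $y_1\ge1$, define

$$\Theta_y=\Gamma\sum_{x_1\ge1}|G_u(0,x)|^2+\Gamma\sum_{x_1\le0}|G_u(x,y)|^2 .$$

Transverse translation invariance gives

$$\langle\Theta_y\rangle\le2\Gamma\,\mathcal T(u). \tag{C2}$$

Let $\Omega$ be a box containing $0$, $y$ and the neighbors of $y$. Fix the potential on $\Omega\setminus\{y\}$. Suppose this set has margin $m\le1$, and let $g$ be its Green's function. Define

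$$\alpha=\sum_{y'\sim y}g(0,y'),\qquad \zeta_0=\sum_{y',y''\sim y}g(y',y'')-2d-q(y).$$

By the Schur complement formula, the lowest eigenvalue of $A+q$ on $\Omega$ vanishes exactly when $v_y=\zeta_0$. Let $Z(x)$ be the total exit weight of $g$ from $x$ to $\mathbb Z^d\setminus\Omega$, and let $Z_*=\sum_{y'\sim y}Z(y')$.

**Lemma 3.** *There are $c_0,c>0$, depending only on $d$ and $w$, with the following property. Suppose $m\le\zeta_0\le w-m$ and*

$$\frac{\Gamma}{m^2}+|\Omega|^4Z_*^2\le c_0m,\qquad \frac{\Gamma}{m^2}+|\Omega|^4Z_*Z(0)\le c_0\alpha. \tag{C3}$$

*Then the average of $\Theta_y$ over $v_y$ and the potential outside $\Omega$ is at least $c\min(1,\alpha^2)$.*

*Proof.* Let $G^\circ$ be the full Green's function with the site $y$ deleted, extended by zero at $y$. Put $a_y=1$, and $a_x=\sum_{y'\sim y}G^\circ(x,y')$ for $x\ne y$. Then

$$G_u(x,x')=G^\circ(x,x')+\frac{a_xa_{x'}}{v_y-\zeta},\qquad \zeta=\sum_{y'\sim y}a_{y'}-2d-q(y)+i\Gamma .$$

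The Ward identity $\operatorname{Im}G_u(y,y)=\Gamma\|G_u|y\rangle\|^2$ gives $\operatorname{Im}\zeta=\Gamma\|a\|^2$.

By the fractional moment bound and Markov's inequality, with probability at least $1/2$ we have $|G^\circ(p,p')|\le C|\Omega|^4$ for all $p,p'$ just outside $\Omega$. On this event, two applications of the resolvent identity give

$$|G^\circ(x,x')-g(x,x')|\le\Gamma/m^2+C|\Omega|^4Z(x)Z(x')$$

for $x,x'\in\Omega\setminus\{y\}$. Condition (C3) then implies $|\zeta-\zeta_0|\le m/2$ and $|a_0|\ge\alpha/2$. In particular, $\operatorname{Re}\zeta\in[0,w]$ and $\operatorname{Im}\zeta\le1$.

For independent uniform $v$ and $v'$,

$$\operatorname{Var}\frac1{v-\zeta}=\frac12\Big\langle\frac{|v-v'|^2}{|v-\zeta|^2|v'-\zeta|^2}\Big\rangle\ge c\,\big\langle|v-\zeta|^{-2}\big\rangle\ge\frac{c}{\operatorname{Im}\zeta}.$$

A mean square is at least the variance, whatever the value of $G^\circ$. Hence

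$$\langle\Theta_y\rangle_{v_y}\ge\frac{c}{\|a\|^2}\Big[|a_0|^2\sum_{x_1\ge1}|a_x|^2+\sum_{x_1\le0}|a_x|^2\Big]\ge c\min(1,\alpha^2).\qquad∎$$

### 3. Lower bound in Theorem 1

If $\Gamma>e^{-S}$, Eq. (C1) suffices. Assume therefore that $\Gamma\le e^{-S}$, and fix a small $\eta>0$.

Let $\varepsilon=\max(\delta_-,\varepsilon_\tau)$ be the minimizer in Eq. (5). It satisfies $cE^{2/3}\le\varepsilon\le E^{c}$. Since $\beta$ is monotone, there is $u_0\in[-\varepsilon,\delta]$ such that

$$S=\Phi(\varepsilon)+\Psi+\frac{\delta-u_0}{T},\qquad \Psi=\frac1E\int_{-\varepsilon}^{u_0}\beta(s)\,ds .$$

At $T=0$ we take $u_0=\delta$ and omit the last term. On the window $I=(u_0,u_0+E)$,

$$F(u)=f(\delta-u)\,[1-f(\delta-u+E)]\,(1-e^{-E/T})\ge cE\,e^{-(\delta-u_0)/T}. \tag{C4}$$

Set $n=\lceil(u_0+\varepsilon)/E\rceil+1$, $L=\lceil E^{-1/2}\rceil$ and $N=\lceil E^{-3}\rceil$. Define

$$\Omega=\{x_1<n+L,\ |x|_\infty\le N\},\qquad D=\Omega\cap\{x_1<n\}.$$

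For $u\in I$, we have $q\le-\varepsilon$ on $\Omega\setminus D$, and $q\ge-\varepsilon-E(L+2)$ on all of $\Omega$.

**Step 1: the tunneling region.** Define $\tilde Q(s)$ like $Q_K(s)$, with two changes. Restrict the slab to a box of fixed transverse width around the starting point, and insert the indicator that $v\ge\mu$ throughout this box.

Choose $K$ large, then the width large, and then $\mu\in(0,w/4]$ small, so that

$$\tilde Q(s)\ge e^{-(1+\eta)K\beta(s)}\qquad(0\le s\le\delta_{\max}+1). \tag{C5}$$

This is possible at each $s$ by Lemma 1 and monotone convergence. Monotonicity in $s$ and continuity of $\beta$ reduce uniformity to a finite grid of values. These choices do not depend on $E$.

Partition $\Omega$ into blocks with sides between $\ell=\lceil\ln^2(1/E)\rceil$ and $2\ell$. Call $v$ *good* if at least half the sites of every block have $v\ge\mu$. A binomial estimate shows that this has probability at least $1/2$. Conditioning any set of sites to have $v\ge\mu$ only increases that probability.

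For good $v$, the Poincaré inequality in each block gives $A\ge2\gamma$ on $\Omega$, with $\gamma=c/\ell^2$. Since $\varepsilon+EL=o(\gamma)$, the box $\Omega$ has margin $\gamma$ for all $u\in I$.

Let $b(u)=\max_{p_1=n}g_D(0,p-e_1)$ and $b_-=b(u_0+E)$, so that $b(u)\ge b_-$ on $I$. Divide the layers $0\le x_1<n$ into slabs of thickness $K$. In Eq. (A1), keep only paths that cross these slabs successively, each within the box attached to its entry point. Cross any leftover layers by a straight path.

Now square, keep the diagonal terms, and insert the indicators $v\ge\mu$ on the boxes used. Given the potential in those boxes, $v$ is good with probability at least $1/2$. Independence of the slabs and Eq. (C5) give

$$\langle\mathbf 1_{\rm good}\,b_-^2\rangle\ge\mathcal P^{-1}e^{-(1+\eta)\Psi}. \tag{C6}$$

Configurations with $b_-<e^{-2S/3}$ contribute at most $e^{-4S/3}$, which is negligible because $\Psi\le S$. We discard them. For the remaining good configurations, the Combes–Thomas bound places the maximizing $p$ in $|p|_\infty\le N/2$.

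**Step 2: inserting a trap.** Choose a lattice ball on which the lowest eigenvalue of $-\nabla^2$ is at most $(1-2\eta)\varepsilon$, and which has

$$M=(1+O(\eta))\,C_d\,\varepsilon^{-d/2}$$

sites. Its radius $\rho$ satisfies $\rho\le CE^{-1/3}$ and $\rho=o(S)$. For each $p$ with $p_1=n$ and $|p|_\infty\le N/2$, center this ball at $p+\lceil\rho\rceil e_1$. It then lies in $\Omega\setminus D$. Number its sites from $1$ to $M$.

Draw independent auxiliary variables $v_i^-$ uniformly from $[0,\eta\varepsilon]$ and $v_i^+$ uniformly from $[w/2,w]$. The configuration $(p,j)$ is obtained from $v$ by assigning $v_i^+$ to the ball sites $i\le j$ and $v_i^-$ to the sites $i>j$. Let $\lambda_{p,j}(u)$ be the resulting lowest eigenvalue of $A+q$ on $\Omega$. For good $v$,

$$\lambda_{p,0}\le-\eta\varepsilon<0<\gamma\le\lambda_{p,M}.$$

Put $m=E/[4|\Omega|(M+1)]$. Call $u$ *admissible* if $|\lambda_{p,j}(u)|\ge m$ for all $p$ and $j$. Each $\lambda_{p,j}$ has unit slope in $u$, so at least half of $I$ is admissible.

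For admissible $u$, let $p$ attain $b(u)$. Let $j$ be the first index with $\lambda_{p,j}>0$, and let $y$ be the $j$th site of the ball. In configuration $(p,j)$, the set $\Omega\setminus\{y\}$ has margin $m$.

As $v_y$ increases from $v_j^-$ to $v_j^+$, the lowest eigenvalue moves from at most $-m$ to at least $m$, with slope at most one. Therefore $m\le\zeta_0\le w-m$.

The path expansion gives three further estimates:

$$\alpha\ge b(u)\,e^{-C\rho},\qquad Z(0)\le\mathcal P\,b(u),\qquad Z_*\le\mathcal P\,e^{-c\sqrt\gamma L}.$$

- For the first, keep the paths that leave $D$ at $p$ and continue to $y$ along a fixed shortest route.
- For the second, cut each path at its first exit from $D$. Exits through the distant faces have weight at most $\mathcal Pe^{-c\sqrt\gamma N}\ll b(u)$.
- For the third, cut each path at its last visit to the ball, if there is one. The rest travels a distance at least $L/2$ in a region with margin $\gamma$.

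We have $\sqrt\gamma L\gg\rho+\ln(1/E)$, $\ \Gamma\le e^{-S}$ and $e^{-2S/3}\le b(u)\le\mathcal P$. Both conditions in Eq. (C3) follow. By Lemma 3, the average of $\Theta_y$ over a redrawn $v_y$ and the potential outside $\Omega$ is at least $\mathcal P^{-1}e^{-C\rho}b_-^2$.

**Step 3: the probability cost.** Fix $(p,j)$ and redraw the potential at the $j$th ball site uniformly on $[0,w]$. The resulting configuration has density at most $(w/\eta\varepsilon)^M$ relative to the true disorder distribution.

The pair selected in Step 2 does not depend on the redrawn value or on the potential outside $\Omega$. Bound its contribution by the sum over all pairs, of which there are at most $\mathcal P$. Apply Eq. (C2), integrate over admissible $u$, and use Eq. (C6). The result is

$$\int_I\Gamma\,\mathcal T(u)\,du\ge\mathcal P^{-1}\Big(\frac{\eta\varepsilon}{w}\Big)^Me^{-C\rho}\,e^{-(1+\eta)\Psi}\ge\exp\big\{-(1+O(\eta))[\Phi(\varepsilon)+\Psi]-o(S)\big\}.$$

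Equations (2) and (C4) now give $\sigma\ge\Gamma e^{-(1+O(\eta))S}$. Since $\eta$ is arbitrary, Theorem 1 is proved. ∎

### 4. Proof of Theorem 2

Here $-w<\delta<0$. Begin with $E=0$, $u=\delta$ and $y=e_1$, and choose $w_1\in(|\delta|,w)$.

Consider the potential equal to $s$ on a large ball containing $0$ and $y$, and equal to $w_1$ elsewhere. The bottom of the spectrum of $A+\delta$ is negative for $s=0$ and positive for $s=w_1$. Choose $s\in(0,w_1)$ at which it vanishes.

The essential spectrum starts at $w_1+\delta>0$, so zero is a simple eigenvalue with a strictly positive eigenfunction. Deleting $y$ therefore produces a positive margin. In infinite volume, $\zeta_0=s$ and $\alpha>0$.

Now restrict to a large cube $\Omega$. As it grows, $\zeta_0$ and $\alpha$ converge to their infinite-volume values, while $Z(0)$ and $Z_*$ decay exponentially. For a fixed large cube and a fixed small $m$, all hypotheses of Lemma 3 hold strictly at $\Gamma=0$.

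By continuity, they persist for small $E$, $\Gamma$ and $|u-\delta|$, on a fixed open set of potentials in $\Omega\setminus\{y\}$. This set has positive probability, so Lemma 3 and Eq. (C2) give $\Gamma\mathcal T(u)\ge c$ on a fixed interval around $\delta$.

For small $E$ and $T$, that interval carries at least half the integral of $F$. Equation (2) then gives $\sigma\ge c\Gamma$ for small $\Gamma$. For $\Gamma$ bounded away from zero, the same conclusion follows from Eq. (C1). ∎
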